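\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ab}{\overline{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title[Sequences satisfying Guinand's formula]{The sequences that satisfy the character analogue of the Ramanujan--Guinand formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit showed that a Bessel series $F(z,\alpha,\chi)$ attached to a primitive character $\chi$ is invariant under $\alpha\to1/\alpha$ and equals an integral of two $\Xi$-functions. We determine all sequences, bounded in mean square, that obey this transformation up to the usual constant terms. They are the even or odd periodic sequences with separable Gauss sums. Such sequences obey it for every complex $z$. Conversely, two values of $z$ with incommensurable real parts force a sequence to be of this kind, with no assumption of periodicity, multiplicativity or analytic continuation. More generally, we find all sets of values of $z$, not contained in the imaginary axis, that force this conclusion. If the mean square is replaced by a $p$-th mean with $p<2$, no finite set does.
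\end{abstract}
\maketitle

\section{Introduction}
On pages 253--254 of his Lost Notebook, Ramanujan recorded a transformation that was later found by Guinand \cite{guinand}; see \cite{bls}. It says that
\begin{equation}\label{rg}
\sqrt{\alpha}\bigg(\alpha^{\frac z2-1}\pi^{-\frac z2}\Gamma\Big(\frac z2\Big)\zeta(z)+\alpha^{-\frac z2-1}\pi^{\frac z2}\Gamma\Big(-\frac z2\Big)\zeta(-z)-4\sum_{n=1}^{\infty}\sigma_{-z}(n)n^{\frac z2}K_{\frac z2}(2\pi n\alpha)\bigg)
\end{equation}
does not change when $\alpha$ is replaced by $1/\alpha$. Character analogues were obtained by Berndt, Dixit and Sohn \cite{bds} and by Dixit \cite{dixit}. We state Dixit's theorem in a notation that applies to general sequences.

Fix a real number $q>0$ and a parity $b\in\{0,1\}$. By a \emph{sequence} we mean a function $a:\N\to\C$ of polynomial growth that is not identically zero. Write $s=\sigma+it$, and put
\begin{equation*}
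L(s,a)=\sum_{n=1}^\infty\frac{a(n)}{n^s},\qquad\gamma(s)=\Big(\frac{\pi}{q}\Big)^{-\frac{s+b}{2}}\Gamma\Big(\frac{s+b}{2}\Big),\qquad\xi(s,a)=\gamma(s)L(s,a).
\end{equation*}
When $L(s,a)$ can be continued, let $\Xi(t,a)=\xi(\frac12+it,a)$. Finally, let
\begin{equation*}
F(z,\alpha,a)=\alpha^{b+\frac12}\sum_{m,n=1}^{\infty}a(m)\ab(n)(mn)^b\Big(\frac nm\Big)^{\frac z2}K_{\frac z2}\Big(\frac{2\pi mn\alpha}{q}\Big).
\end{equation*}

\begin{theorem}[{Dixit \cite[Theorem 1.5]{dixit}}]\label{old}
Let $a$ be a primitive, non-principal character modulo $q$ with $a(-1)=(-1)^b$. If $-1<\Re z<1$, $\alpha>0$ and $\alpha\beta=1$, then
\begin{align}\label{four}
F(z,\alpha,a)&=F(-z,\beta,\ab)=F(-z,\alpha,\ab)=F(z,\beta,a)\nonumber\\
&=\frac1{8\pi}\int_0^\infty\Xi\Big(\frac{t+iz}{2},\ab\Big)\Xi\Big(\frac{t-iz}{2},a\Big)\cos\Big(\frac12t\log\alpha\Big)\,dt.
\end{align}
\end{theorem}

Our purpose is to find the exact scope of this transformation. To cover \eqref{rg} as well, we say that $a$ \emph{satisfies Guinand's formula at $z$} if
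\begin{equation}\label{G}
F(z,\alpha,a)+C(\alpha)=F(z,1/\alpha,a)+C(1/\alpha)\qquad(\alpha>0)
\end{equation}
for some linear combination $C(\alpha)$ of $\alpha^{(-1\pm z)/2}$ and $\alpha^{(-1\pm z)/2}\log\alpha$. We call $a$ \emph{separable} if $q$ is an integer and $a$ extends to a $q$-periodic function on $\Z$ such that, for some constant $G$,
\begin{equation}\label{sep}
a(-n)=(-1)^ba(n),\qquad\sum_{m=1}^qa(m)e^{2\pi imn/q}=G\,\ab(n)\qquad(n\in\Z).
\end{equation}
Parseval's identity gives $|G|=\sqrt q$. Primitive characters $\chi$ modulo $q$ of parity $b$ are separable, $G$ being the Gauss sum $G(\chi)$. So are the non-zero real linear combinations of the sequences $G(\chi)^{-1/2}\chi$. Our only restriction on $a$ will be
\begin{equation}\label{ms}
\sum_{n\le X}|a(n)|^2\ll X.
\end{equation}

\begin{theorem}\label{main}
For a sequence $a$ satisfying \eqref{ms}, the following are equivalent.
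\begin{enumerate}
\item[(i)] Guinand's formula holds at two points whose real parts are linearly independent over $\Q$.
\item[(ii)] Guinand's formula holds at every $z\in\C$.
\item[(iii)] The sequence $a$ is separable.
\end{enumerate}
If $a$ is separable and $a(q)=0$, then \eqref{four} holds for all $z\in\C$ and $\Re\alpha>0$.
\end{theorem}

\begin{corollary}\label{cor}
A completely multiplicative sequence satisfying \eqref{ms} has property \textup{(i)} if and only if it is a primitive character modulo $q$ of parity $b$.
\end{corollary}

Call a set $S\subset\C$ \emph{determining} if, for all $q$ and $b$, every sequence that satisfies \eqref{ms} and satisfies Guinand's formula at each point of $S$ is separable. Theorem \ref{main} is part of the following classification.

\begin{theorem}\label{sets}
Let $S\subset\C$ not be contained in the imaginary axis. Then $S$ fails to be determining if and only if both of the following hold.
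\begin{enumerate}
\item[(a)] The set $\{\Re z:z\in S\}$ is a finite subset of $d\Z$ for some $d>0$.
\item[(b)] For some integer $n\geq2$, the number $n^{i\Im z}$ is the same for all $z\in S$.
\end{enumerate}
In that case there are, for either parity, an integer $q$ and a bounded, non-periodic sequence that satisfies \eqref{G} on $S$ with $C=0$.
\end{theorem}

For example, $\{\frac12,\frac1{\sqrt2}\}$ and $\{\frac12,\frac12+2\pi i/\log\frac32\}$ are determining. On the other hand, $\{\frac12,\frac12+2\pi i/\log2\}$ is not, and neither is any finite set of rational numbers. The exponent $2$ in \eqref{ms} is best possible, and without \eqref{ms} the answer for real sets changes as follows.

\begin{theorem}\label{growth}
\textup{(i)} For every finite non-empty $S\subset\C$ and either parity, there are an integer $q$ and a non-periodic sequence $a$ that satisfies \eqref{G} on $S$ with $C=0$, and for which
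\begin{equation*}
\sum_{n\le X}|a(n)|^2\ll X\log 2X,\qquad\sum_{n\le X}|a(n)|^p\ll_pX\quad(0<p<2).
\end{equation*}
\textup{(ii)} Every sequence that satisfies Guinand's formula at infinitely many real points is separable.
\end{theorem}

Extensions of \eqref{rg} and of related Bessel identities to other coefficients have started from Dirichlet series that are known to have functional equations; see Berndt, Dixit, Gupta and Zaharescu \cite{bdgz}, and Ribeiro and Yakubovich \cite{ry}. The implication (iii)$\Rightarrow$(ii) and the last sentence of Theorem \ref{main} belong to that circle of ideas, and we prove them by the method of \cite{dixit}. The new content is the converse and its exact range.

The known converse theorems do not give this. Formula \eqref{G} amounts to a functional equation of degree two and conductor $q^2$. In degree two, Kaczorowski and Perelli \cite{kp2} treat conductor $1$, and the recent results of Booker, Lee and Zubrilina \cite{blz} require an Euler product. In degree one, Hamburger's theorem has been extended by Conrey and Ghosh \cite{cg}, Kaczorowski and Perelli \cite{kp1} and Raghunathan \cite{rag}, always for series with finitely many poles. Hiary and Saraeb \cite{hs} characterize primitive characters among sequences assumed to be periodic. In our setting $L(s,a)$ is not given a functional equation of its own, and in the examples of Section 6 it has infinitely many poles.

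As in the proofs of the degree one theorems (see also Soundararajan \cite{sound}), periodicity will come from the means of $a(n)e^{2\pi in\theta}$. The possible poles prevent us from evaluating these means by moving a contour. We evaluate them instead for the coefficients of $L(s,a)L(s+z,\ab)$, and then cancel the second factor in a Hilbert space on which dilations act unitarily.

Section 2 turns \eqref{G} into a functional equation. The cancellation lemma is proved in Section 3, and the means are evaluated in Section 4. Theorems \ref{main} and \ref{sets} are proved in Section 5, apart from the examples. These are constructed in Section 6, where Theorem \ref{growth} is also proved. Section 7 records what we have not settled.

\section{A complex integral representation and its consequences}
We write $A(s)=L(s,a)$ and $B(s)=L(s,\ab)=\overline{A(\overline s)}$, and put
\begin{equation*}
\Phi_z(s)=\xi\Big(s+\frac z2,a\Big)\xi\Big(s-\frac z2,\ab\Big).
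\end{equation*}
The first lemma is the usual correspondence of Hecke and Bochner; see \cite{rsv} for a general form.

\begin{lemma}\label{hecke}
A sequence satisfies Guinand's formula at $z$ if and only if $\Phi_z$ continues to $\C$ with no singularities other than at most double poles at $\pm z/2$ and $1\pm z/2$, is bounded in vertical strips for large $|t|$, and satisfies $\Phi_z(s)=\Phi_z(1-s)$. In that case $A(s+z/2)B(s-z/2)$ has finite order and grows at most polynomially in vertical strips. If moreover $\Phi_z$ is entire, one may take $C=0$.
\end{lemma}
\begin{proof}
The Mellin transform of $K_\nu$ is $2^{s-2}\Gamma(\frac{s-\nu}2)\Gamma(\frac{s+\nu}2)$. Hence, for large $\sigma$,
\begin{equation}\label{mellin}
\Phi_z(s)=4\int_0^\infty F(z,\alpha,a)\alpha^{s-\frac32}\,d\alpha,\qquad F(z,\alpha,a)=\frac1{8\pi i}\int_{(\sigma)}\Phi_z(s)\alpha^{\frac12-s}\,ds.
\end{equation}
If \eqref{G} holds, then
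\begin{equation*}
\frac{\Phi_z(s)}4=\int_1^\infty F(z,\alpha,a)\big(\alpha^{s-\frac12}+\alpha^{\frac12-s}\big)\frac{d\alpha}\alpha+\int_0^1\big(C(1/\alpha)-C(\alpha)\big)\alpha^{s-\frac32}\,d\alpha.
\end{equation*}
The first integral is entire, of finite order, and bounded in vertical strips. The second equals $2c/((s-\frac12)^2-c^2)$ when $C=\alpha^c$, and equals the derivative of this with respect to $c$ when $C=\alpha^c\log\alpha$. So $\Phi_z$ has the stated properties.

Conversely, these properties give the polynomial growth, by Stirling's formula and the Phragm\'en--Lindel\"of principle. We may therefore move the line in \eqref{mellin} to $1-\sigma$. The residues show that $F(z,\alpha,a)-F(z,1/\alpha,a)=C_1(\alpha)+C_2(1/\alpha)$, where $C_1,C_2$ have the form allowed in \eqref{G} and vanish if $\Phi_z$ is entire. The left side changes sign under $\alpha\to1/\alpha$, so \eqref{G} holds with $C=(C_2-C_1)/2$.
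\end{proof}

Let $\Delta(s)=\gamma(1-s)/\gamma(s)$. Then $|\Delta(s)|\asymp|t|^{1/2-\sigma}$ in vertical strips as $|t|\to\infty$, and the duplication and reflection formulas give
\begin{equation}\label{delta}
\Gamma(s)\Delta(s)=\frac{\sqrt q\,(2\pi/q)^s}{2\cos(\pi(s-b)/2)}.
\end{equation}

\begin{lemma}\label{periods}
Let $a$ satisfy Guinand's formula on a set $S\not\subset i\R$. Then it satisfies the formula at $-\overline z$ for each $z\in S$, and $A$ and $B$ are meromorphic in $\C$. The function
\begin{equation*}
R(s)=\frac{\xi(s,a)}{\xi(1-s,\ab)}=\frac{A(s)}{\Delta(s)B(1-s)}
\end{equation*}
has modulus $1$ on $\sigma=\frac12$, and has the periods $2\Re z$ and $2i\Im(z-z')$ for $z,z'\in S$. If condition \textup{(a)} of Theorem \ref{sets} fails, then $R$ is constant.
\end{lemma}
\begin{proof}
The first assertion follows from $\overline{F(z,\alpha,a)}=F(-\overline z,\alpha,a)$. We may thus assume that $S$ is symmetric in the imaginary axis. Take $-z\in S$ with $x=\Re z>0$. By Lemma \ref{hecke},
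\begin{equation}\label{J}
J(s)=A(s)B(s+z),\qquad\Lambda(s)=\gamma(s)\gamma(s+z)J(s)
\end{equation}
are meromorphic, $\Lambda(s)=\Lambda(1-z-s)$, and the poles of $\Lambda$ lie among $0,1,-z,1-z$. If $A$ is meromorphic for $\sigma>\sigma_0$, then so is $B$, and $A(s)=J(s)/B(s+z)$ is meromorphic for $\sigma>\sigma_0-x$. Iterating, we continue $A$ and $B$ to $\C$.

On $\sigma=\frac12$ the numerator and denominator of $R$ are conjugate. For any $z\in S$, the functional equation of $\Phi_z$ reads $R(s)=R(1+z-s)$. Hence all differences of points of $S$ are periods of $R$, which gives the stated periods.

Suppose that (a) fails. If the real parts generate a dense subgroup of $\R$, then $R$ is constant. Otherwise they are unbounded. Let $\ell>0$ be a real period. Choose $\sigma_1>1$ so that the first non-zero term of $B(s)$ is at least twice the sum of the moduli of the others for $\sigma\ge\sigma_1$. Take $-z\in S$ with $\Re z>2\sigma_1+\ell$. Then
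\begin{equation*}
R(s)=\frac{\Lambda(s)}{\xi(1-s,\ab)\xi(s+z,\ab)}=\frac{J(s)}{\Delta(s)B(1-s)B(s+z)}
\end{equation*}
is holomorphic and of polynomial growth for $1-\sigma_1-\ell\le\sigma\le1-\sigma_1$. So $R$ is an entire function of polynomial growth with period $\ell$, and is constant.
\end{proof}

\section{A cancellation lemma for dilations}
Let $\Omega$ be the compact group of homomorphisms $\psi$ from the positive rationals $\Q_+$ to the unit circle, with coordinates $\psi(p)$. Let $w$ be completely multiplicative on $\N$, with $|w(n)|\le n^{-1/2}$. Let $\nu_w$ be the product over the primes of the Poisson measures of the points $w(p)$. Thus
\begin{equation}\label{poisson}
\int_\Omega\psi(m/n)\,d\nu_w=w(m)\overline{w(n)}\qquad\text{if }(m,n)=1.
\end{equation}
When every $w(p)$ is zero, this is the Haar measure $\nu_0$. The link between these measures and greatest common divisor sums is taken from Aistleitner, Berkes and Seip \cite{abs}.

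In this section the numbers $c(k)$ are not all zero and satisfy $\sum|c(k)|^2k^\eta<\infty$ for some $\eta>0$. Since $\sum_{l<2K}(k,l)\le2Kd(k)$, where $d(k)$ is the divisor function, we have
\begin{equation}\label{gcd}
\sum_{K\le k,l<2K}|c(k)c(l)|\frac{(k,l)}{\sqrt{kl}}\le2\sum_{K\le k<2K}d(k)|c(k)|^2\ll K^{-\eta/2}.
\end{equation}
For Haar measure, the next lemma is a standard fact about Hardy spaces on $\Omega$.

\begin{lemma}\label{nonzero}
The series $U(\psi)=\sum_kc(k)\psi(k)$ converges in $L^2(\nu_w)$, and $U\neq0$ almost everywhere with respect to $\nu_w$.
\end{lemma}
\begin{proof}
Convergence follows from \eqref{poisson} and \eqref{gcd}. Given $P$, let $m$ run over the integers with all prime factors at most $P$, and $n$ over those with all prime factors greater than $P$. Put
\begin{equation*}
U_P(\psi)=\sum_m\psi(m)\sum_nc(mn)w(n).
\end{equation*}
By Cauchy's inequality, $\sum_n|c(mn)w(n)|\ll m^{-\eta/2}$. So $U_P$ is a power series in finitely many variables that converges in a neighbourhood of the closed unit polydisc. Fix $m$ with $c(m)\ne0$. The coefficient of $\psi(m)$ tends to $c(m)$ as $P\to\infty$, so $U_P\not\equiv0$ for some $P$. Then $\log|U_P|$ is integrable on the finite-dimensional torus, on which $\nu_w$ has bounded density.

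The function $\log(\varepsilon+|f|)$ is subharmonic when $f$ is holomorphic. Apply this to a partial sum of $U$, in each variable $\psi(p)$ with $p>P$, and pass to the limit in $L^1(\nu_w)$. We obtain
\begin{equation*}
\int\log(\varepsilon+|U|)\,d\nu_w\ge\int\log(\varepsilon+|U_P|)\,d\nu_w\ge\int\log|U_P|\,d\nu_w>-\infty.
\end{equation*}
Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

Let $\mathcal V$ be the space of functions $f:(0,\infty)\to\C$ with $\sum_{0<r\le X}|f(r)|^2\ll X$ for $X\ge1$. Sequences are extended by zero to $(0,\infty)$. Let $\Lim$ denote the limit as $\delta=1/j\to0$ along a fixed non-principal ultrafilter, and put
\begin{equation*}
\langle f,g\rangle_\delta=\delta\sum_{r\ge1}\frac{f(r)\overline{g(r)}}{r^{1+\delta}},\qquad\langle f,g\rangle=\Lim\langle f,g\rangle_\delta,\qquad D_uf(r)=\sqrt u\,f(r/u)\quad(u>0).
\end{equation*}
Here $r$ runs over real numbers, and $\langle f,g\rangle_\delta$ is bounded for $0<\delta\le1$. Factoring out the null vectors of $\langle\cdot,\cdot\rangle$ and completing, we obtain a Hilbert space on which each $D_u$ is unitary.

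\begin{lemma}\label{cancel}
Suppose that $f\in\mathcal V$ and that
\begin{equation}\label{rec}
\sum_{k=1}^\infty\frac{c(k)}{\sqrt k}f(kr)=0\qquad\text{for all }r>0.
\end{equation}
\begin{enumerate}
\item[(i)] Then $f$ is orthogonal to the indicator of $r+\ell\N$ for all real $r,\ell>0$.
\item[(ii)] If also $\sum_{r>0}|f(r)|^2r^{-1-\eta'}<\infty$ for some $0<\eta'<\eta$, then $f$ vanishes identically.
\end{enumerate}
\end{lemma}
\begin{proof}
The series \eqref{rec} converges absolutely by Cauchy's inequality, and every dilate of $f$ satisfies the same hypotheses as $f$.

(i) Let $\varphi$ be either a Dirichlet character, or the indicator of $r+\N$ with $r>0$ irrational. Apart from finitely many points, the indicator of any progression is a dilate of a linear combination of such functions. It therefore suffices to show that $\langle f,\varphi\rangle=0$.

If $\varphi$ is a character, put $w(n)=\overline\varphi(n)/\sqrt n$. In the other case distinct rational dilates of $\varphi$ have disjoint supports, and we put $w(p)=0$ for all $p$. In both cases a direct calculation gives, for $u,v\in\Q_+$, $k,l\in\N$ and $0<\delta\le1$,
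\begin{equation}\label{gram}
\langle D_u\varphi,D_v\varphi\rangle=\langle\varphi,\varphi\rangle\int\psi(u/v)\,d\nu_w,\qquad\langle D_k|\varphi|,D_l|\varphi|\rangle_\delta\ll\frac{(k,l)}{\sqrt{kl}}.
\end{equation}
Multiplying \eqref{rec} by $\delta\,\overline{\varphi(r)}\,r^{-1-\delta}$ and summing over $r$, we get
\begin{equation*}
\sum_kc(k)k^\delta\langle f,D_k\varphi\rangle_\delta=0.
\end{equation*}
Indeed, by Cauchy's inequality, \eqref{gram} and \eqref{gcd}, the terms with $K\le k<2K$ contribute $O(K^{\delta-\eta/4})$ even when $c,f,\varphi$ are replaced by their moduli. This justifies the interchange for small $\delta$, and it allows us to apply $\Lim$ to each dyadic block. Doing the same for $D_{1/u}f$, we find that
\begin{equation*}
\sum_kc(k)\langle f,D_{ku}\varphi\rangle=0\qquad(u\in\Q_+),
\end{equation*}
the series being summed in dyadic blocks.

By \eqref{gram} and the Riesz representation theorem, there is $E\in L^2(\nu_w)$ such that $\langle f,D_u\varphi\rangle=\int E(\psi)\overline{\psi(u)}\,d\nu_w$ for all $u\in\Q_+$. Thus all Fourier coefficients of the finite measure $E(\psi)\sum_kc(k)\overline{\psi(k)}\,d\nu_w$ vanish. Lemma \ref{nonzero}, applied to $\overline c$, gives $E=0$.

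(ii) The functions $\sum_{r\in\Q_+}f(r)r^{-(1+\eta')/2}\overline{\psi(r)}$ and $\sum_kc(k)k^{\eta'/2}\psi(k)$ lie in $L^2(\nu_0)$. By \eqref{rec}, all Fourier coefficients of their product vanish. The second is non-zero almost everywhere by Lemma \ref{nonzero}, so $f=0$ on $\Q_+$. The same applies to every dilate of $f$.
\end{proof}

\section{Mean values of certain Dirichlet series}
Throughout this section, $a$ satisfies \eqref{ms} and satisfies Guinand's formula at $-z$, where $x=\Re z>0$. We keep the notation \eqref{J}. We also assume that, for some $\lambda>1$,
\begin{equation}\label{laurent}
R(s)=\sum_{j\in\Z}R_j\lambda^{j(s-\frac12)},
\end{equation}
with absolute convergence in an open vertical strip containing $\sigma=\frac12$. A constant $R$ is allowed.

The letters $T,Y,M,K$ denote powers of $2$. For a function $\phi$ of $t$, put
\begin{equation*}
\|\phi\|_{p,T}=\bigg(\frac1{2T}\int_{T\le|t|<2T}|\phi(t)|^p\,dt\bigg)^{1/p},\qquad\|\phi\|_p=\limsup_{T\to\infty}\|\phi\|_{p,T}.
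\end{equation*}
The \emph{upper density} of a set is the value of $\|\cdot\|_1$ on its indicator. Convergence \emph{in measure} refers to upper density. We call $\phi$ \emph{uniformly integrable} if, for every $\varepsilon>0$, it can be written as $\phi_1+\phi_2$ with $\|\phi_1\|_2<\infty$ and $\|\phi_2\|_1<\varepsilon$.

Let $A_Y$ and $B_Y$ be the partial sums of $A$ and $B$ over $n<Y$. By \eqref{ms}, they are Cauchy sequences for $\|\cdot\|_2$ on each vertical line with $\sigma>\frac12$.

\begin{lemma}\label{afe}
\textup{(i)} If $\frac12<\sigma\le1$, then $\|J(s)-A_Y(s)B_Y(s+z)\|_1\to0$ as $Y\to\infty$.

\textup{(ii)} If $\max(0,\frac12-x)<\sigma<\frac12$, then $J(s)/\Delta(s)$ is uniformly integrable.
\end{lemma}
\begin{proof}
We use an approximate functional equation, as in \cite[Section 5.2]{ik}. Let $T\le|t|<2T$ and $s'=1-z-s$. In both cases $\Re s'<\frac12$. Put
\begin{equation*}
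I(s)=\frac1{2\pi i}\int_{(2)}\Lambda(w)e^{(w-s)^2}\frac{dw}{w-s}.
\end{equation*}
Moving the line to $\Re w=-1-x$ and substituting $w\to1-z-w$ gives
\begin{equation*}
\Lambda(s)=I(s)+I(s')+O(e^{-t^2/2}),
\end{equation*}
where the error comes from the poles of $\Lambda$. Divide by $\gamma(s)\gamma(s+z)$. In both integrals write $J=\sum_{M,K}J_{M,K}$, where
\begin{equation*}
J_{M,K}(w)=\sum_{M\le m<2M}\frac{a(m)}{m^w}\sum_{K\le k<2K}\frac{\ab(k)}{k^{w+z}}.
\end{equation*}
Fix $u_0<\frac12$ greater than $0$ and $\Re s'$, and in case (ii) also greater than $\sigma$. For the terms with $MK\le T$, move the line to $\Re w=u_0$. The only pole crossed is $w=s$, in case (i), and it contributes $J_{M,K}(s)$.

On the line $\Re w=u\in\{u_0,2\}$, and for $s^*\in\{s,s'\}$, Stirling's formula gives
\begin{equation*}
\frac{\gamma(w)\gamma(w+z)}{\gamma(s)\gamma(s+z)}\cdot\frac{e^{(w-s^*)^2}}{w-s^*}\ll T^{u-\sigma}e^{-v^2/2},\qquad v=\Im(w-s^*).
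\end{equation*}
The mean value theorem \cite{mv} states that $\int_W|\sum_{m<2M}c_mm^{-it}|^2dt\ll(|W|+M)\sum|c_m|^2$ for every interval $W$. With Cauchy's inequality and \eqref{ms}, it shows that, uniformly in $v$,
\begin{equation*}
\|J_{M,K}(w)\|_{1,T}\ll(MK)^{\frac12-u}K^{-x}(1+MK/T).
\end{equation*}
Hence the two integrals belonging to $(M,K)$ have $\|\cdot\|_{1,T}$ norm
\begin{equation*}
\ll T^{\frac12-\sigma}K^{-x}\min\big\{(MK/T)^{\frac12-u_0},\,(MK/T)^{-\frac12}\big\}.
\end{equation*}
Let $E_K$ be the sum of these integrals over $M$. Then $\|E_K\|_{1,T}\ll T^{1/2-\sigma}K^{-x}$. If we instead estimate the sum over $k$ trivially, the same argument gives $\|E_K\|_{2,T}\ll_KT^{1/2-\sigma}$.

In case (ii) we have $J(s)=\sum_KE_K+O(e^{-t^2/3})$. Separating the large values of $K$ proves the assertion. In case (i), $J(s)$ differs from $\sum_{MK\le T}J_{M,K}(s)$ by $O(T^{1/2-\sigma})$ in norm. The terms of this sum with $\max(M,K)\ge Y$ have total norm $\ll\sum_{\max(M,K)\ge Y}(MK)^{1/2-\sigma}$, which tends to $0$ as $Y\to\infty$.
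\end{proof}

Now put
\begin{equation*}
H(s)=\frac{J(s)}{\Delta(s)}=R(s)B(1-s)B(s+z),\qquad H_Y(s)=R(s)B_Y(1-s)B_Y(s+z).
\end{equation*}

\begin{lemma}\label{ap}
If $\sigma<\frac12$ is sufficiently close to $\frac12$, then $\|H-H_Y\|_1\to0$ as $Y\to\infty$.
\end{lemma}
\begin{proof}
We first claim that $A_Y\to A$ in measure on every line with $\sigma>\frac12$. By conjugation, this is equivalent to the same statement for $B$. It is clear for $\sigma>1$. Let $\frac12<\sigma\le1$, and assume it on the line $\sigma+x$.

By the Kronecker--Weyl theorem, the limiting distribution of $B_Y(s+z)$ is that of $\sum_{k<Y}\ab(k)k^{-\sigma-z}\psi(k)$ under $\nu_0$. Letting $Y\to\infty$ and using Lemma \ref{nonzero}, we see that the upper density of $\{t:|B(s+z)|<\varepsilon\}$ tends to $0$ with $\varepsilon$. Moreover
\begin{equation*}
\big(A(s)-A_Y(s)\big)B(s+z)=J(s)-A_Y(s)B_Y(s+z)+A_Y(s)\big(B_Y(s+z)-B(s+z)\big).
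\end{equation*}
The right side tends to $0$ in measure, by Lemma \ref{afe}(i) and the boundedness of $\|A_Y\|_2$. So the claim holds on the line $\sigma$, and it follows in general by induction.

Take $\sigma$ in the range of Lemma \ref{afe}(ii) and in the strip of \eqref{laurent}. Then $H_Y\to H$ in measure, and $H_Y$ is a Cauchy sequence for $\|\cdot\|_1$. Given $\varepsilon>0$, write $H=\phi_1+\phi_2$ as in the definition of uniform integrability. Choose $Y_0$ so that $\|H_Y-H_{Y_0}\|_1<\varepsilon$ for $Y\ge Y_0$. If $d_Y$ is the upper density of $\{|H-H_Y|>\varepsilon\}$, then
\begin{equation*}
\|H-H_Y\|_1\le3\varepsilon+\|\phi_1-H_{Y_0}\|_2\,d_Y^{1/2}\qquad(Y\ge Y_0).
\end{equation*}
Since $d_Y\to0$, the lemma follows.
\end{proof}

Define
\begin{equation*}
f_\pm(r)=\frac{\sqrt q}{(\pm i)^b}\Lim\,\delta\sum_{n=1}^\infty\frac{a(n)e^{\pm2\pi inr/q}}{n^{1+\delta}},\qquad h=\sum_{j\in\Z}R_jD_{\lambda^j}\ab.
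\end{equation*}
The sequences $e^{2\pi in\theta}$ with $\theta\in\R/\Z$ are orthonormal. By Bessel's inequality, the $q$-periodic functions $f_\pm$ are square summable over a period, and so they lie in $\mathcal V$. Also $\sum_{r\le X}|D_u\ab(r)|^2\ll X$ uniformly in $u,X>0$. Hence the series for $h$ converges pointwise and in norm, and $h\in\mathcal V$.

\begin{lemma}\label{key}
The functions $f_\pm-h$ satisfy \eqref{rec} with $c(k)=\ab(k)k^{-\frac12-z}$. For these coefficients, any $\eta\in(0,2x)$ is admissible in Section 3.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{ms}. Write $J(s)=\sum g(n)n^{-s}$, and note that $\sum_{n\le X}|g(n)|\ll X$. For $r>0$ and $0<\theta<1$, put $y=(2\pi r/q)e^{\mp i(\pi/2-\theta)}$. Fix $\sigma\ne1-x$ as in Lemma \ref{ap}. Mellin inversion and a shift of the line give
\begin{equation}\label{shift}
\sum_{n=1}^\infty g(n)e^{-ny}=\frac1{2\pi}\int_{-\infty}^\infty\Gamma(s)\Delta(s)y^{-s}H(s)\,dt+O(1)\qquad(\theta\to0),
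\end{equation}
since the finitely many residues stay bounded. By \eqref{delta}, uniformly in $\theta$,
\begin{equation}\label{kernel}
\Gamma(s)\Delta(s)y^{-s}=(\pm i)^b\sqrt q\,r^{-s}e^{\mp i\theta\sigma}e^{-\theta|t|}\,\mathbf 1_{\pm t<0}+O(e^{-|t|}).
\end{equation}
We thus need the limit of $\theta\int_{\pm t<0}H(s)r^{-s}e^{-\theta|t|}\,dt$ as $\theta\to0$. With $H_Y$ in place of $H$, we may integrate term by term. The limit is then the sum of
\begin{equation*}
R_j\lambda^{-j/2}\,\frac{\ab(m)}m\,\frac{\ab(k)}{k^z}
\end{equation*}
over $j\in\Z$ and $m,k<Y$ with $\lambda^jm=kr$. For locally integrable $\phi$, a dyadic decomposition gives $\limsup_{\theta\to0}\theta\int|\phi(t)|e^{-\theta|t|}dt\ll\|\phi\|_1$. So by Lemma \ref{ap} the limit for $H$ exists and equals the complete sum. That sum converges absolutely to $r^{-1}\sum_k\ab(k)k^{-1-z}h(kr)$.

Put $y_0=\Re y\sim2\pi r\theta/q$. Since $\Im y=\mp2\pi r/q+O(\theta^2)$, replacing $\Im y$ by $\mp2\pi r/q$ changes the left side of \eqref{shift} by $O(1)$. Therefore
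\begin{equation*}
\lim_{y_0\to0}y_0\sum_{n=1}^\infty g(n)e^{\pm2\pi inr/q}e^{-ny_0}=\frac{(\pm i)^b}{\sqrt q}\sum_{k=1}^\infty\frac{\ab(k)}{k^{1+z}}h(kr).
\end{equation*}
Because $\Gamma(1+\delta)n^{-1-\delta}=\int_0^\infty y_0^\delta e^{-ny_0}\,dy_0$, the same value is the limit as $\delta\to0$ of
\begin{equation*}
\delta\sum_{n=1}^\infty\frac{g(n)e^{\pm2\pi inr/q}}{n^{1+\delta}}=\sum_{k=1}^\infty\frac{\ab(k)}{k^{1+z+\delta}}\cdot\delta\sum_{m=1}^\infty\frac{a(m)e^{\pm2\pi imkr/q}}{m^{1+\delta}}.
\end{equation*}
The series over $k$ converges uniformly in $\delta$. Applying $\Lim$ to it gives $(\pm i)^bq^{-1/2}\sum_k\ab(k)k^{-1-z}f_\pm(kr)$. Comparing the two values proves the lemma.
\end{proof}

\section{The converse of Theorem \ref{old}}
In the next two lemmas, $a$ satisfies \eqref{ms} and satisfies Guinand's formula at some point off the imaginary axis. By Lemma \ref{periods}, that point may be taken in the left half-plane.

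\begin{lemma}\label{constant}
If $R$ is constant, then $a$ is separable.
\end{lemma}
\begin{proof}
Here $h=R\ab$. Let $r>0$ not be an integer. Take $\ell=q$ if $q$ is irrational, and $\ell\in\N\cap q\N$ otherwise. The progression $r+\ell\N$ contains at most one integer, so its indicator is orthogonal to $h$. On this progression $f_\pm$ has the constant value $f_\pm(r)$. Lemmas \ref{key} and \ref{cancel}(i) therefore give $f_\pm(r)=0$.

Thus $f_\pm-h$ is supported on $\N$. Lemma \ref{cancel}(ii) now shows that $f_\pm=R\ab$ on all of $(0,\infty)$. The left side has period $q$, while the right side is supported on $\N$ and is not identically zero. So $q$ is an integer and $a$ has period $q$. The equation $f_\pm(n)=R\ab(n)$ becomes
\begin{equation*}
\sum_{m=1}^qa(m)e^{\pm2\pi imn/q}=(\pm i)^b\sqrt q\,R\,\ab(n).
\end{equation*}
The upper sign gives the second identity in \eqref{sep}, and comparing the two signs gives the first.
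\end{proof}

\begin{lemma}\label{elliptic}
If $R$ is not constant and has the period $2\pi i/\log\lambda$, where $\lambda>1$, then $\lambda^j$ is an integer for some $j\geq1$.
\end{lemma}
\begin{proof}
We have $R(s)=\mathcal R(\lambda^{s-1/2})$, where $\mathcal R$ is meromorphic in $\C\setminus\{0\}$ and has modulus $1$ on the unit circle. So $\mathcal R$ and $1/\mathcal R$ have Laurent expansions near that circle, and \eqref{laurent} holds. Since $R$ has a real period $\ell>0$, we have $\mathcal R(\lambda^\ell X)=\mathcal R(X)$. Hence $\mathcal R$ is not a rational function.

Suppose that no positive power of $\lambda$ is an integer. If some positive power is rational, let $p_1$ and $p_2$ be primes dividing, respectively, the numerator and the denominator of the least such power. Otherwise let them be any two distinct primes. We shall show that $f_+=0$ and then reach a contradiction.

Call a sequence $\varphi=\varphi_1\varphi_2\varphi_3$ a \emph{test sequence} if $\varphi_3$ has a period prime to $p_1p_2$ and if, for $i=1,2$ and some $N$, the function $\varphi_i$ has period $p_i^N$, mean zero, and $\varphi_i(0)=0$. Write $v_p$ for the $p$-adic valuation. We need two observations.

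First, $\langle\ab,D_u\varphi\rangle=0$ unless $u$ is rational and $v_{p_i}(u)>-N$ for both $i$, since otherwise the supports are disjoint.

Second, $\langle f_+,D_u\varphi\rangle=0$ unless $u/q$ is rational and $v_{p_i}(u/q)<0$ for both $i$. Indeed, this inner product is a multiple of the mean over $n$ of $f_+(un)\overline{\varphi(n)}$. If $u/q$ is irrational, then $f_+(un)$ is square summable in $n$, and the mean vanishes. If $u/q$ is rational and $v_{p_i}(u/q)\ge0$, then $f_+(un)$ has a period prime to $p_i$. The mean then vanishes by the Chinese remainder theorem.

By the choice of $p_1$ and $p_2$, it follows that for fixed $u>0$ only finitely many of the numbers
\begin{equation*}
m_j=\langle\ab,D_{u\lambda^j}\varphi\rangle,\qquad m_j'=\langle f_+,D_{u\lambda^j}\varphi\rangle\qquad(j\in\Z)
\end{equation*}
are non-zero. Lemmas \ref{key} and \ref{cancel}(i) give $m_j'=\langle h,D_{u\lambda^j}\varphi\rangle=\sum_kR_km_{j-k}$. That is,
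\begin{equation*}
\sum_jm_j'X^j=\mathcal R(X)\sum_jm_jX^j.
\end{equation*}
As $\mathcal R$ is not rational, both Laurent polynomials vanish. So $f_+$ is orthogonal to all dilates of test sequences.

The closed span of these dilates contains every Dirichlet character $\chi$. To see this, write $\chi=\chi_1\chi_2\chi_3$, with moduli a power of $p_1$, a power of $p_2$, and an integer prime to $p_1p_2$. A non-principal $\chi_i$ is already an admissible $\varphi_i$. Suppose that $\chi_1$ is principal. Put $p=p_1$, $\chi'=\chi_2\chi_3$ and $V=\chi'(p)p^{-1/2}D_p$. Then $\chi$ is $\chi'$ or $(1-V)\chi'$, and
\begin{equation*}
(1-V)(1-pV)\chi'=\varphi_1\chi',\qquad\varphi_1(n)=1-(p+1)\mathbf 1_{p\mid n}+p\,\mathbf 1_{p^2\mid n}.
\end{equation*}
This $\varphi_1$ is admissible. Both $V$ and $(pV)^{-1}$ have norm $p^{-1/2}$, so $1-V$ and $1-pV$ are inverted by convergent series of dilations. Replacing $\chi_1$ by $\varphi_1$ therefore does not change the closed span of the dilates. Since $\varphi_1(p_2n)=\varphi_1(n)$, a principal $\chi_2$ can then be replaced in the same way.

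If $r/q$ is rational, it follows that $f_+$ is orthogonal to the indicator of $r+q\N$, whence $f_+(r)=0$. If $r/q$ is irrational, the support of each $D_{\lambda^j}\ab$ meets $r+q\N$ at most once. Then $h$ is orthogonal to that indicator, and Lemmas \ref{key} and \ref{cancel}(i) again give $f_+(r)=0$.

So $f_+=0$, and $h$ itself satisfies \eqref{rec}. In the space with norm $(\sum_{r>0}|f(r)|^2r^{-1-\eta'})^{1/2}$, the operator $D_u$ has norm $u^{-\eta'/2}$. For small $\eta'>0$, the Laurent series of $\mathcal R$ and $1/\mathcal R$, evaluated at $D_\lambda$, therefore define mutually inverse bounded operators on this space. The first maps $\ab$ to $h$. Lemma \ref{cancel}(ii) gives $h=0$, and hence $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}: necessity]
Let a non-separable sequence satisfy \eqref{ms} and satisfy Guinand's formula on $S$. By Lemma \ref{constant}, $R$ is not constant, so (a) holds by Lemma \ref{periods}. If $\Im z$ is constant on $S$, then (b) is trivial. Otherwise the purely imaginary periods of $R$ form a group $(2\pi i/\log\lambda)\Z$ with $\lambda>1$, which contains $2i\Im(z-z')$ for all $z,z'\in S$. By Lemma \ref{elliptic}, $\lambda^j$ is an integer for some $j\ge1$, and (b) holds with $n=\lambda^{2j}$.
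\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{periods} and \ref{constant} show that (i) implies (iii), and (ii) trivially implies (i).

Let $a$ be separable. Then $A(s)=q^{-s}\sum_{m=1}^qa(m)\zeta(s,m/q)$ has polynomial growth in vertical strips. Its only possible singularity is a simple pole at $1$, with residue $G\ab(q)/q$. Hurwitz's formula \cite[Theorem 12.6]{apostol} and \eqref{sep} give
\begin{equation*}
A(1-s)=\frac{q^{s-1}\Gamma(s)}{(2\pi)^s}\big(e^{-\pi is/2}+(-1)^be^{\pi is/2}\big)G\,B(s).
\end{equation*}
By \eqref{delta}, this says that $\xi(1-s,a)=i^{-b}q^{-1/2}G\,\xi(s,\ab)$. So $\xi(s,a)$ has at most simple poles, at $0$ and $1$, and it is entire if $a(q)=0$. Also $\Phi_z(s)=\Phi_z(1-s)$ for every $z$, and Lemma \ref{hecke} gives (ii).

If $a(q)=0$, move the line in \eqref{mellin} to $\sigma=\frac12$ and put $s=(1+it)/2$. The symmetry of $\Phi_z$ turns the result into the integral in \eqref{four}. Interchanging $m$ and $n$ shows that $F(z,\alpha,a)=F(-z,\alpha,\ab)$. This proves \eqref{four} for $\alpha>0$. The product of the two $\Xi$-functions is $O(t^{c}e^{-\pi t/4})$ for some $c$ as $t\to\infty$, so all members of \eqref{four} are holomorphic for $\Re\alpha>0$. The identity therefore extends to that half-plane.
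\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Primitive characters are separable. Conversely, let $a$ be separable and completely multiplicative. Suppose that $p\mid q$ and $a(p)\neq0$. Then $a(p)a(n+q/p)=a(pn+q)=a(p)a(n)$, so $a$ has period $q/p$. The sum in \eqref{sep} then vanishes at $n=1$, contrary to $|G|=\sqrt q$. Hence $a$ is a Dirichlet character modulo $q$. A character whose Gauss sums satisfy \eqref{sep} is primitive \cite[Theorem 8.19]{apostol}.
\end{proof}

\section{Non-periodic solutions and the growth condition}
Let $\chi$ be the primitive character modulo $8$ of parity $b$, and let $n\ge2$ be an integer. For a power series $P$ with positive radius of convergence, let $\overline P$ have the conjugate coefficients. Define $a$ and $Q_z$ by
\begin{equation*}
L(s,a)=L(s,\chi)P(X),\qquad X=n^{\frac12-s},\qquad Q_z(X)=P(n^{-z/2}X)\overline P(n^{z/2}X).
\end{equation*}

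\begin{lemma}\label{build}
If $Q_z$ is a polynomial with $Q_z(1/X)=X^{-2N}Q_z(X)$, then $a$ satisfies \eqref{G} at $z$ with $q=8n^N$ and $C=0$.
\end{lemma}
\begin{proof}
The function $\Phi_z$ for $a$ and $q$ is $n^{N(b+1/2)}X^{-N}Q_z(X)$ times the function $\Phi_z$ for $\chi$ and $8$. This factor is entire, bounded in vertical strips, and invariant under $s\to1-s$. Apply Lemma \ref{hecke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}: sufficiency]
Assume (a) and (b). Choose an integer $M\ge1/d$ such that $|\Re z|\le Md$ on $S$, and choose $\omega$ with $\omega^2=n^{i\Im z}$ on $S$. Put $y=n^{-d/2}$ and
\begin{equation*}
E(X)=(1-iy^{\frac12}X)(1+iy^{-\frac12}X),\qquad P_0(X)=\prod_{k=0}^\infty\frac{E(y^{2k+1-M}X)}{\overline E(y^{2k+1+M}X)},\qquad P(X)=P_0(\omega X).
\end{equation*}
If $z\in S$ and $\Re z=jd$, then $n^{z/2}=\pm\omega y^{-j}$. The products telescope, and
\begin{align*}
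Q_z(X)&=P_0(\pm y^jX)\overline{P_0}(\pm y^{-j}X)\\
&=\prod_{k=0}^{M-j-1}E\big(\pm y^{2k+1-(M-j)}X\big)\prod_{k=0}^{M+j-1}\overline E\big(\pm y^{2k+1-(M+j)}X\big).
\end{align*}
We have $E(1/X)=X^{-2}E(X)$, and in each product the exponents of $y$ are symmetric about $0$. So Lemma \ref{build} applies with $N=2M$.

All zeros of the numerator and denominator of $P_0$ are purely imaginary. If a zero of one and a zero of the other lie on the same ray, their ratio is an odd power of $y$. Hence nothing cancels. The poles of $P$ have modulus at least $y^{-M-1/2}>\sqrt n$. Writing $P=\sum p_kX^k$, we get $\sum|p_k|n^{k/2}<\infty$, so $a$ is bounded. These poles also give $L(s,a)$ non-real poles in $\sigma<0$, where $L(s,\chi)$ has only real zeros. Thus $a$ is not periodic.
\end{proof}

\textbf{Remark.} For real $S$ we may take $n=2$, and the sequence just constructed is then multiplicative.

\begin{proof}[Proof of Theorem \ref{growth}]
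(i) Take $n=2$ and
\begin{equation*}
P(X)=\frac1{1-uX}\prod_{z\in S}(1-\overline u\,2^zX)(1-\overline u\,2^{-\overline z}X),
\end{equation*}
where $|u|=1$ and $u$ is chosen so that the pole at $\overline u$ is not cancelled. Then $P(1/X)=\kappa X^{-N}\overline P(X)$ with $N=2|S|-1$ and $|\kappa|=1$. Hence $Q_z(1/X)=X^{-2N}Q_z(X)$. For $z\in S$, the two factors of $Q_z$ have denominators $1-u2^{-z/2}X$ and $1-\overline u\,2^{z/2}X$. Each occurs in the numerator of the other factor, so Lemma \ref{build} applies.

The coefficients $p_k$ of $P$ have constant non-zero modulus for large $k$, and $a(2^km)=p_k2^{k/2}\chi(m)$ for odd $m$. Therefore $a$ is unbounded, and so not periodic. Moreover $\sum_{m\le X}|a(m)|^p\ll X\sum_{2^k\le X}2^{k(p/2-1)}$, which gives both estimates.

(ii) The results of Section 2 do not use \eqref{ms}, so $R$ is constant. Consequently the zeros of $\xi(s,\ab)$ lie in a vertical strip, and each horizontal line contains only finitely many. Given $s_0\ne0,1$, we may thus choose a real $z$ at which the formula holds, such that $s_0\ne z,1+z$ and $s_0-z$ is not a zero of $\xi(s,\ab)$. Since $\xi(s,a)\xi(s-z,\ab)$ is holomorphic at $s_0$, so is $\xi(s,a)$. Hence $A$ has no poles outside $\{0,1\}$.

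Next fix $z>0$ such that the formula holds at $-z$, and put $J^*(s)=\overline{J(\overline s)}$. Then $A(s)=A(s+2z)J(s)/J^*(s+z)$. Iterating, we see that in any vertical strip $A$ is a bounded function times a meromorphic function of finite order. The latter is $O(\exp|s|^c)$, for some $c$, on a sequence of circles with radii tending to infinity. On vertical lines far to the right or left, $A(s)=R\Delta(s)B(1-s)$ has polynomial growth. By the Phragm\'en--Lindel\"of principle, it has polynomial growth in every vertical strip.

The rest is the classical degree one argument. Formula \eqref{shift} holds with $a$ and $RB(1-s)$ in place of $g$ and $H$, on a line $\sigma\notin\Z$ so far to the left that the series $B(1-s)$ converges absolutely. Take $y=y_0\mp2\pi ir/q$. This replaces $r$ in \eqref{kernel} by $r/\cos\theta=r+O(\theta^2)$. Integrating term by term, we obtain
\begin{equation*}
\lim_{y_0\to0}y_0\sum_{m=1}^\infty a(m)e^{\pm2\pi imr/q}e^{-my_0}=\frac{(\pm i)^b}{\sqrt q}R\,\ab(r)\qquad(r>0).
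\end{equation*}
The left side has period $q$ in $r$. As at the end of the proof of Lemma \ref{constant}, it follows that $a$ is separable.
\end{proof}

\section{Open problems}
Three questions are left unanswered here.

1. Which subsets of the imaginary axis are determining? Our argument needs $\Re z\ne0$, both to continue $L(s,a)$ and to obtain a strip in which $B(1-s)$ and $B(s+z)$ are both approximated by their partial sums.

2. The examples of Section 6 choose $q$ in terms of $S$. For $q=8\cdot4^M$ they give a bounded, non-periodic sequence that satisfies Guinand's formula at $2M+1=\log_2q-2$ real points. By Theorem \ref{growth}(ii), every non-separable sequence has only finitely many such points. Is their number $O(\log(q+2))$?

3. Does Theorem \ref{main} remain true if the right side of \eqref{ms} is replaced by $o(X\log X)$?

\end{document}
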